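\documentclass[aps,pra,reprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\newcommand{\id}{\mathds{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PM}{\mathrm{PM}}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{Prepare-and-measure and Bell tests certify different incompatible measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the measurement incompatibility that can be certified in prepare-and-measure (PM) and in Bell experiments. For unbiased dichotomic qubit measurements, the two are known to agree when the Bell test uses a maximally entangled state. We extend this equivalence to sets containing arbitrary rank-one qubit POVMs, for which the Bell test must also include the spin-flipped measurements. We then show that there is no general hierarchy between the two scenarios, answering a question of Egelhaaf, Pauwels, Quintino and Uola. In every dimension $d\geq2$, we give two measurements that are Bell local for every shared state and all POVMs of the other party, but whose PM statistics require at least $d+\lfloor d/2\rfloor/56$ classical messages. Examples of the opposite kind also exist in every dimension. The separation comes from a family of qubit measurements whose PM and Bell thresholds we determine exactly.
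\end{abstract}
\maketitle

\section{Introduction}

Quantum theory contains measurements that cannot be read off from any single observation. This incompatibility is needed for steering, for Bell nonlocality and for many advantages in communication~\cite{review}. Since measurement operators are never observed directly, it has to be inferred from statistics, and what can be inferred depends on what is assumed about the devices.

Two sets of assumptions are standard. A Bell test forbids communication, and a prepare-and-measure (PM) test bounds the dimension of the transmitted system. Non-classical statistics prove incompatibility in either case~\cite{wolf,FW,saha}. Neither test is complete: some incompatible measurements are always Bell local~\cite{hirsch,bene}, and some are always classical in the PM scenario~\cite{degois}.

Building on Ref.~\cite{divianszky}, Egelhaaf, Pauwels, Quintino and Uola~\cite{EPQU} related the two tests. A set of unbiased dichotomic qubit measurements beats one classical bit if and only if it is nonlocal on the maximally entangled state. For such sets, Bell tests therefore certify everything that PM tests do. They asked whether, for arbitrary measurements in dimension $d$, classicality in one scenario implies classicality in the other.

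Later work has sharpened each side separately. Steffinlongo and Renner~\cite{SR} proved that the three noisy Pauli measurements are local for all states up to visibility $1/\sqrt2$, which is also their PM threshold. Zhang \emph{et al.}~\cite{zhang} showed that POVMs do not change the locality threshold of two-qubit Werner states. The classical cost of simulating all measurements was shown to be finite for $d=3$ and infinite for $d\geq4$~\cite{infinite}. Shaya~\cite{shaya} gave a test with classical messages and a shared state that detects exactly Bell nonlocality against dichotomic measurements. None of these results decides the question.

Here we answer it in the negative, in both directions and in every dimension. The harder direction is that a PM test can certify measurements which no bipartite Bell test can. We also extend the equivalence of Ref.~\cite{EPQU} to a class containing all rank-one qubit POVMs.

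The second and third sections fix the definitions. The fourth presents the results, and the fifth lists what remains open. Longer proofs are in the appendices.

\section{Joint measurability}

We write $\B=\{B_{b|y}\}$ for a set of POVMs on $\mathbb C^d$, with setting $y$ and outcome $b$. All sets of settings and outcomes are finite. Statements about infinite sets of measurements are understood to hold for each finite subset.

\begin{definition}[JM]
The set $\B$ is jointly measurable (JM) if $B_{b|y}=\sum_\lambda p(b|y,\lambda)G_\lambda$ for some POVM $\{G_\lambda\}$ and probability distributions $p(\cdot|y,\lambda)$. Otherwise it is incompatible.
\end{definition}

A POVM is \emph{rank-one} if all its nonzero effects have rank one. A dichotomic qubit POVM has \emph{bias} $\tr(B_+-B_-)/2$, and is \emph{unbiased} if this vanishes. The \emph{spin flip} of a qubit operator is
\begin{equation}
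\widetilde H:=\tr(H)\id-H .
\end{equation}
It reverses the Bloch vector, maps POVMs to POVMs, and satisfies $\tr(\widetilde GH)=\tr(G\widetilde H)$. We write $\widetilde\B$ for the set of flipped POVMs. On an unbiased dichotomic POVM, the flip only exchanges the two outcomes.

\section{Certifying incompatibility from correlations}

We use the notions of Ref.~\cite{EPQU}. In both scenarios Bob holds the measurements $\B$.

\begin{definition}[$\PM_D$-JM]
The set $\B$ is $\PM_D$-JM if, for all states $\{\rho_x\}$ on $\mathbb C^d$,
\begin{equation}
\tr(\rho_xB_{b|y})=\int\! d\mu(\lambda)\sum_{m=1}^D p_A(m|x,\lambda)\,p_B(b|m,y,\lambda)
\end{equation}
for some shared randomness $\mu$ and response functions $p_A,p_B$.
\end{definition}

\begin{definition}[Bell-JM and Bell$^{\phi^+}$-JM]
The set $\B$ is Bell-JM if, for every shared state $\rho_{AB}$ and all POVMs $\{A_{a|x}\}$ of Alice, there is a local model
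\begin{equation}
\tr(\rho_{AB}A_{a|x}\otimes B_{b|y})=\int\! d\mu(\lambda)\,p_A(a|x,\lambda)\,p_B(b|y,\lambda).
\end{equation}
It is Bell$^{\phi^+}$-JM if this holds for the maximally entangled state $\phi^+_d$. It is Bell$_2^{\phi^+}$-JM if this holds for $\phi^+_d$ and all dichotomic POVMs of Alice.
\end{definition}

Each of these three Bell notions implies the next. The last is the one used in the proof of Theorem~3 of Ref.~\cite{EPQU}. We recall that $\tr(\phi^+_d\,A\otimes B)=\tr(A^TB)/d$.

Two published results will be used. A JM set on $\mathbb C^d$ is $\PM_d$-JM~\cite{FW}. Two incompatible dichotomic POVMs violate the CHSH inequality for some shared state and some measurements of Alice~\cite{wolf}.

\section{Main results}

We first extend the equivalence between the two scenarios.

\begin{theorem}[$\PM_2$-JM and the spin flip]\label{thm:flip}
Let $\B$ be a set of qubit POVMs.
\begin{enumerate}
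\item[(a)] If $\B\cup\widetilde\B$ is Bell$_2^{\phi^+}$-JM, then $\B$ is $\PM_2$-JM.
\item[(b)] The converse holds if every member of $\B$ is either rank-one, with any number of outcomes, or unbiased and dichotomic.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:flip}. For unbiased dichotomic measurements, $\widetilde\B$ is a relabelling of $\B$, and we recover the equivalence of Ref.~\cite{EPQU}. For other measurements, the theorem says that a PM test also probes flipped POVMs that Bob does not possess. We now show that this makes a real difference.

Every three-outcome qubit POVM with non-parallel rank-one effects can be written, in a suitable basis, as
\begin{equation}\label{eq:E}
E_k=\frac{\tau_k}{2}(\id+\vec n_k\cdot\vec\sigma),\qquad k=1,2,3,
\end{equation}
where the $\vec n_k$ are unit vectors in the $xz$ plane, $\sum_k\tau_k=2$ and $\sum_k\tau_k\vec n_k=0$. Put $\omega_k:=1-\tau_k$ and order the outcomes so that
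\begin{equation}
0<\omega_1\leq\omega_2\leq\omega_3,\qquad \omega_1+\omega_2+\omega_3=1.
\end{equation}
All such triples occur, because the $\tau_k$ are then the side lengths of a triangle. As a second measurement, take the noisy Pauli measurement perpendicular to this plane,
\begin{equation}\label{eq:F}
F_\pm=\tfrac12(\id\pm\eta\,\sigma_y),\qquad \eta\in[0,1].
\end{equation}

\begin{theorem}[Exact thresholds]\label{thm:exact}
The pair $\{E,F\}$ is JM only for $\eta=0$. Moreover, it is
\begin{align}
\text{Bell-JM}&\iff\eta^2\leq\omega_1,\label{eq:tB}\\
\text{Bell}^{\phi^+}\text{-JM}&\iff\eta^2\leq\omega_1(2-\omega_1),\label{eq:tphi}\\
\PM_2\text{-JM}&\iff\eta^2\leq\omega_1\min\{4\omega_2,\,2-\omega_1\}.\label{eq:tPM}
\end{align}
\end{theorem}

The proof is in Appendix~\ref{app:exact}. It uses the following PM witness with five preparations, labelled $(\alpha,\beta)\in\{\pm1\}^2$ and $*$. Let $p_k$ be the probability of outcome $k$ of $E$, and $\langle b\rangle$ the mean outcome of $F$. Then
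\begin{equation}\label{eq:W}
\begin{split}
W:={}&\sum_{\alpha,\beta}\big[2\alpha(p_1-p_2)+\beta\langle b\rangle\big]_{(\alpha,\beta)}\\
&+4\big[1-p_1-p_2\big]_{*}\,.
\end{split}
\end{equation}
Its coefficients are adapted from the $I_{3322}$ Bell inequality~\cite{CG}. One classical bit gives $W\leq8$, whereas a qubit reaches
\begin{equation}\label{eq:WQ}
W=4\tau_3+4\sqrt{(2-\tau_3)^2+\eta^2-4\omega_1\omega_2}\,.
\end{equation}

The thresholds \eqref{eq:tB} and \eqref{eq:tPM} cross at $\omega_2=1/4$.

\begin{corollary}\label{cor:qubit}
For qubits, neither of Bell-JM and $\PM_2$-JM implies the other.
\end{corollary}
\begin{proof}
For $\omega_1=\omega_2=1/9$ and $2/9<\eta\leq1/3$, the pair is Bell-JM and not $\PM_2$-JM. For the trine, $\omega_k=1/3$, and $1/\sqrt3<\eta\leq2/3$, it is $\PM_2$-JM and not Bell-JM.
\end{proof}

The gap in visibility can be arbitrarily large. For $\omega_1=\omega_2=\omega<1/4$, a Bell test needs $\eta>\sqrt\omega$ and a PM test only $\eta>2\omega$. The ratio diverges as $\omega\to0$.

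Equations \eqref{eq:tB} and \eqref{eq:tphi} also show that Bell$^{\phi^+}$-JM does not imply Bell-JM for general qubit POVMs, another question raised in Ref.~\cite{EPQU}. This is in line with the known advantage of partially entangled states under losses~\cite{eberhard}.

The separation does not need a third outcome, and it appears as soon as any bias is allowed.

\begin{corollary}\label{cor:bias}
For every $0<\omega<1/4$, there are three dichotomic qubit measurements, with biases of modulus at most $\omega$, that are Bell-JM but not $\PM_2$-JM. No two dichotomic qubit measurements have this property.
\end{corollary}
\begin{proof}
Take $\omega_1=\omega_2=\omega$ and $\eta=\sqrt\omega$. The POVMs $\{E_1,\id-E_1\}$, $\{E_2,\id-E_2\}$ and $F$ have biases $-\omega$, $-\omega$ and $0$. They are post-processings of a Bell-JM pair, so they are Bell-JM. The bound $W\leq8$ also holds when $p_1$ and $p_2$ come from separate settings (Lemma~\ref{lem:W} below), and Eq.~\eqref{eq:WQ} exceeds it. Finally, a dichotomic pair that is Bell-JM is JM~\cite{wolf}, and hence $\PM_2$-JM~\cite{FW}.
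\end{proof}

In higher dimensions, the number of extra messages grows linearly.

\begin{theorem}[No hierarchy in any dimension]\label{thm:d}
Let $d\geq2$.
\begin{enumerate}
\item[(a)] There is a pair of POVMs on $\mathbb C^d$ that is Bell-JM, but is not $\PM_D$-JM for any $D<d+\lfloor d/2\rfloor/56$. In particular, it is not $\PM_d$-JM.
\item[(b)] There is a pair of POVMs on $\mathbb C^d$ that is $\PM_d$-JM but not Bell-JM. For $d\geq3$, it can be chosen $\PM_3$-JM and not Bell$_2^{\phi^+}$-JM.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:d}. Although Bell locality does not give an exact PM model, it always gives a noisy one. The argument below is the rejection method of remote state preparation~\cite{RSP}, applied to hidden variables.

\begin{theorem}[An approximate hierarchy]\label{thm:noise}
Let $\B$ be a Bell$_2^{\phi^+}$-JM set on $\mathbb C^d$, and let $v=1-(1-1/d)^{D-1}$. Then the measurements $vB_{b|y}+(1-v)\tr(B_{b|y})\id/d$ are $\PM_D$-JM.
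\end{theorem}
\begin{proof}
By convexity it suffices to treat pure preparations $\psi$. The parties share $D$ independent copies of the hidden variable. On each copy, Alice simulates the measurement $\{\psi^T,\id-\psi^T\}$. She sends the index of the first copy giving the first outcome, or the index $D$ if there is none. Bob answers using the indicated copy. With $q=1-1/d$, his statistics are those of the state
\begin{equation*}
(1-q^D)\psi+q^D\,\frac{\id-\psi}{d-1}=v\psi+(1-v)\frac{\id}{d}.\qedhere
\end{equation*}
\end{proof}

\section{Discussion and open questions}

Bell and PM tests are complementary ways of certifying incompatibility. Their agreement for unbiased dichotomic qubit measurements reflects the invariance of those measurements under the spin flip, and an arbitrarily small bias can destroy it. In particular, measurements that are useless in every single-copy bipartite Bell test can still give a communication advantage.

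Several questions remain. Theorem~\ref{thm:flip} restricts Alice to dichotomic measurements, unlike the Bell statements of Theorems~\ref{thm:exact} and~\ref{thm:d}(a). The lifting to POVMs in Ref.~\cite{zhang} uses the rotational symmetry of the full set of measurements, and we have not extended it to arbitrary sets. We also do not know whether $\PM_2$-JM implies Bell$^{\phi^+}$-JM for all qubit POVMs, or whether it implies Bell-JM for all unbiased dichotomic ones.

Finally, Theorem~\ref{thm:noise} shows that $O(d\log(1/\epsilon))$ messages simulate any Bell-JM set up to white noise $\epsilon$. Theorem~\ref{thm:d} shows that exact simulation can need a constant factor more than $d$. It is open whether this factor can be unbounded.

\onecolumngrid
\appendix

\section{Proof of Theorem~\ref{thm:flip}}\label{app:flip}

As in Refs.~\cite{divianszky,EPQU}, we associate to a state $\rho_x$ the measurement $A_{+|x}=\rho_x^T$, $A_{-|x}=\widetilde\rho_x^{\,T}$. Let $\tilde y$ label the flip of setting $y$. On $\phi^+_2$,
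\begin{equation}\label{eq:target}
p(+,b|x,y)=p(-,b|x,\tilde y)=\tfrac12\tr(\rho_xB_{b|y}),\qquad
p(-,b|x,y)=p(+,b|x,\tilde y)=\tfrac12\tr(\widetilde\rho_xB_{b|y}).
\end{equation}

\emph{(a)} Take a local model for Eq.~\eqref{eq:target}. Alice sends her outcome $a$. Bob answers with his response to $y$ if $a=+$, and with his response to $\tilde y$ if $a=-$. He obtains $b$ with probability $p(+,b|x,y)+p(-,b|x,\tilde y)=\tr(\rho_xB_{b|y})$.

\emph{(b)} Every dichotomic qubit POVM is a post-processing of a projective measurement, so it suffices to reproduce Eq.~\eqref{eq:target}. Take a $\PM_2$ model for the states $\rho_x$, their flips, and the normalised effects of the rank-one members of $\B$. Write Bob's responses to the two messages as $M_{b|y}(\lambda)+U_{b|y}(\lambda)$ and $M_{b|y}(\lambda)-U_{b|y}(\lambda)$. Let $s_x(\lambda)\in[-1,1]$ be the probability of sending the first message for $\rho_x$, minus that for $\widetilde\rho_x$. Subtracting the statistics of these two states gives
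\begin{equation}\label{eq:odd}
\int s_xU_{b|y}\,d\mu=\tfrac12\tr\big[(\rho_x-\widetilde\rho_x)B_{b|y}\big].
\end{equation}

We claim that we may also assume
\begin{equation}\label{eq:even}
\int M_{b|y}\,d\mu=\tfrac12\tr B_{b|y}.
\end{equation}
Suppose $y$ is rank-one. The state proportional to $B_{b|y}$ gives outcome $b$ with probability $\tr B_{b|y}$. In the model, this probability is at most the average sum of the two responses, so $\tr B_{b|y}\leq2\int M_{b|y}\,d\mu$. Both sides sum to $2$ over $b$, which forces equality. If instead $y$ is unbiased and dichotomic, replace $M_{b|y}$ by $1/2$. Since $|U_{b|y}|\leq1/2$ and $\sum_bU_{b|y}=0$, the functions $M_{b|y}\pm U_{b|y}$ remain probability distributions. Equation~\eqref{eq:odd} is unaffected.

Now let the parties share $\lambda$ and a uniformly random sign $\varepsilon$. Alice outputs $a=\pm1$ with probability $(1+a\varepsilon s_x)/2$. Bob outputs $b$ with probability $M_{b|y}+\varepsilon U_{b|y}$ for setting $y$, and $M_{b|y}-\varepsilon U_{b|y}$ for setting $\tilde y$. By Eqs.~\eqref{eq:odd} and \eqref{eq:even},
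\begin{equation}
p(a,b|x,y)=p(-a,b|x,\tilde y)=\tfrac14\tr B_{b|y}+\tfrac a4\tr\big[(\rho_x-\widetilde\rho_x)B_{b|y}\big].
\end{equation}
Because $\rho_x+\widetilde\rho_x=\id$, this is Eq.~\eqref{eq:target}. \qed

\section{Proof of Theorem~\ref{thm:exact}}\label{app:exact}

If $\{E,F\}$ is JM, there is a joint POVM $G_{k,b}$ with marginals $E$ and $F$. Since $G_{k,b}\leq E_k$ and $E_k$ has rank one, $G_{k,b}$ is a multiple of $E_k$. It therefore has no $\sigma_y$ component, and $\eta=0$.

\subsection{The Bell thresholds}

As in the one-sided approach of Ref.~\cite{SR}, we fix a distribution over Bob's deterministic strategies and treat each measurement of Alice separately. Here this becomes a flow problem. Let $\rho$ be Bob's reduced state, and define
\begin{equation}
N(H):=\max_{0\leq\sigma\leq\rho}\tr(\sigma H)\geq0 .
\end{equation}
The substitution $\sigma\mapsto\rho-\sigma$ gives $N(H)=N(-H)+\tr(\rho H)$. Also, $N(H)\leq\tr(\rho O)$ whenever $O\geq H$ and $O\geq0$.

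\begin{lemma}\label{lem:flow}
Suppose that
\begin{align}
N(E_k-F_-)+N(E_k-F_+)&\leq\tr(\rho E_k),\qquad k=1,2,3,\label{eq:c1}\\
\sum_kN(E_k-F_\mp)&\leq\tr(\rho F_\pm).\label{eq:c2}
\end{align}
Then $\{E,F\}$ has a local model for every shared state with marginal $\rho$ and all POVMs of Alice.
\end{lemma}
\begin{proof}
By Eq.~\eqref{eq:c1}, the three intervals
\begin{equation}\label{eq:int}
N(E_k-F_-)\leq t_k\leq\tr(\rho E_k)-N(E_k-F_+)
\end{equation}
are nonempty. By Eq.~\eqref{eq:c2}, we can choose $t_k$ in them with $\sum_kt_k=\tr(\rho F_+)$. We claim that, for all $K\subseteq\{1,2,3\}$,
\begin{equation}\label{eq:cut}
\sum_{k\in K}t_k\geq N\Big(F_+-\sum_{k\notin K}E_k\Big).
\end{equation}
For $|K|=0$ and $|K|=3$, the right side is $0$ and $\tr(\rho F_+)$ respectively. For $|K|=1$, the claim is the lower bound in Eq.~\eqref{eq:int}. For $|K|=2$, it is the upper bound, by the identity $N(H)=N(-H)+\tr(\rho H)$.

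A POVM of Alice prepares operators $\sigma_a\geq0$ on Bob's side with $\sum_a\sigma_a=\rho$. Consider the network with edges
\begin{equation*}
\text{source}\to a\ \text{of capacity }\tr(\sigma_aF_+),\qquad
a\to k\ \text{of capacity }\tr(\sigma_aE_k),\qquad
k\to\text{sink}\ \text{of capacity }t_k .
\end{equation*}
Take a cut whose source side contains the outcomes $a\in I$ and $k\in K$, and put $\sigma_I=\sum_{a\in I}\sigma_a\leq\rho$. Its capacity is
\begin{equation}
\tr(\rho F_+)+\sum_{k\in K}t_k-\tr\Big[\sigma_I\Big(F_+-\sum_{k\notin K}E_k\Big)\Big],
\end{equation}
which is at least $\tr(\rho F_+)$ by Eq.~\eqref{eq:cut}. By the max-flow min-cut theorem~\cite{FF}, there is a flow $f_{ak}$ that saturates all source and sink edges.

Set $q(a,k,+)=f_{ak}$ and $q(a,k,-)=\tr(\sigma_aE_k)-f_{ak}$. These numbers are nonnegative, with marginals $q(a,k)=\tr(\sigma_aE_k)$ and $q(a,b)=\tr(\sigma_aF_b)$. The remaining marginal is $q(k,+)=t_k$ and $q(k,-)=\tr(\rho E_k)-t_k$, which does not depend on Alice's POVM. We can therefore take $\lambda=(k,b)$ as the hidden variable. Bob outputs $k$ or $b$ according to his setting, and Alice samples from $q(a|k,b)$.
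\end{proof}

\emph{Proof of Eq.~\eqref{eq:tB}.} For $g\geq0$, we have
\begin{equation}\label{eq:det}
4\det(F_\pm-gE_k)=1-2g\tau_k-\eta^2 .
\end{equation}
Suppose $\eta^2\leq\omega_1$, so that $\tau_k+\eta^2\leq1$ for all $k$. Then $F_\pm-E_k/2$ has positive trace and nonnegative determinant. Hence $E_k-F_\pm\leq E_k/2$, and $N(E_k-F_\pm)\leq\tr(\rho E_k)/2$. This proves Eq.~\eqref{eq:c1} for every $\rho$.

For Eq.~\eqref{eq:c2}, note that $O=\frac12(H+\frac12\id)^2$ satisfies $O\geq0$ and $O-H=\frac12(H-\frac12\id)^2\geq0$. Apply this to $H=E_k-F_\mp$. Using $E_k^2=\tau_kE_k$ and $E_k\sigma_y+\sigma_yE_k=\tau_k\sigma_y$, the three resulting operators sum to
\begin{equation}
\frac12\sum_k\Big(E_k\pm\frac\eta2\sigma_y\Big)^2
=\frac12\Big(\sum_k\tau_kE_k+\frac{3\eta^2}{4}\id\pm\eta\sigma_y\Big)\leq F_\pm .
\end{equation}
The last step uses $\sum_k\tau_kE_k\leq(1-\omega_1)\id$. Thus Eq.~\eqref{eq:c2} holds for every $\rho$, and the pair is Bell-JM.

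Conversely, suppose the pair is Bell-JM. By Ref.~\cite{wolf}, $\{E_1,\id-E_1\}$ and $F$ are then JM. Their joint POVM contains effects $g_\pm E_1\leq F_\pm$ with $g_++g_-=1$. Equation~\eqref{eq:det} gives $2g_\pm\tau_1\leq1-\eta^2$, and adding the two inequalities gives $\eta^2\leq\omega_1$. \qed

\emph{Proof of Eq.~\eqref{eq:tphi}.} Now $\rho=\id/2$. Put $R_k=\sqrt{\tau_k^2+\eta^2}$, so that the stated condition reads $R_k\leq1$ for all $k$. The eigenvalues of $E_k-F_b$ are $(\tau_k-1\pm R_k)/2$, and the lower one is negative. If $R_k\leq1$, then
\begin{equation}
N(E_k-F_\pm)=\tfrac14\max\{0,\tau_k-1+R_k\}\leq\tau_k/4 ,
\end{equation}
which implies both conditions of Lemma~\ref{lem:flow}. If $R_1>1$, let Alice measure the transposes of $(\tau_1\vec n_1\cdot\vec\sigma\pm\eta\sigma_y)/R_1$. With Bob's observables $2E_1-\id$ and $\eta\sigma_y$, the CHSH value is $2R_1>2$. \qed

\subsection{The prepare-and-measure threshold}

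Throughout, $\{k,l,m\}=\{1,2,3\}$. Since $\tau_k\vec n_k+\tau_l\vec n_l=-\tau_m\vec n_m$ and $\sum_k\tau_k=2$, the parallelogram law gives
\begin{equation}\label{eq:par}
\|\tau_k\vec n_k-\tau_l\vec n_l\|^2=2\tau_k^2+2\tau_l^2-\tau_m^2=(2-\tau_m)^2-4\omega_k\omega_l .
\end{equation}

\begin{lemma}\label{lem:W}
A deterministic classical strategy in which the five preparations use $n$ distinct messages has $W\leq4n$. This also holds if $p_1$ and $p_2$ refer to two separate dichotomic settings.
\end{lemma}
\begin{proof}
Each message fixes $p_1,p_2\in\{0,1\}$ and $b=\pm1$. Put $e=p_1-p_2\in\{0,\pm1\}$, and let $S$ be the sum over $\alpha,\beta$ in Eq.~\eqref{eq:W}. The last term of $W$ is at most $4$, and it is at most $0$ unless some message has $e=0$.

For $n=1$, we have $S=0$, so $W\leq4$.

For $n=2$, let $\Delta e$ and $\Delta b$ be the differences between the two messages. Optimising the encoding gives
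\begin{equation}
S\leq|2\Delta e+\Delta b|+|2\Delta e-\Delta b|=2\max\{2|\Delta e|,|\Delta b|\}.
\end{equation}
This is at most $4$ if some message has $e=0$, and at most $8$ otherwise. Hence $W\leq8$.

For $n\geq3$, note that $2\alpha e+\beta b$ equals $3$ if $(e,b)=(\alpha,\beta)$, and is at most $1$ otherwise. So $S\leq4+2n'$, where $n'$ counts the messages with $e\neq0$. Therefore $W\leq\max\{4+2n,\,8+2(n-1)\}=2n+6\leq4n$.
\end{proof}

\emph{Necessity in Eq.~\eqref{eq:tPM}.} For input $(\alpha,\beta)$, prepare the top eigenvector of $2\alpha(E_1-E_2)+\beta\eta\sigma_y$. Its eigenvalue is
\begin{equation}
\alpha(\tau_1-\tau_2)+\sqrt{\|\tau_1\vec n_1-\tau_2\vec n_2\|^2+\eta^2}\,.
\end{equation}
For input $*$, prepare $E_3/\tau_3$. Summing and using Eq.~\eqref{eq:par} gives Eq.~\eqref{eq:WQ}. This exceeds $8$ exactly when $\eta^2>4\omega_1\omega_2$.

The other bound comes from the usual random access code, with score $\sum_{\alpha,\beta}[\alpha(2p_1-1)+\beta\langle b\rangle]_{(\alpha,\beta)}$. By the argument for $n=2$ above, one bit gives at most $4$. Preparing top eigenvectors gives $4\sqrt{\tau_1^2+\eta^2}$. Hence $\eta^2\leq1-\tau_1^2=\omega_1(2-\omega_1)$ is also necessary.

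\emph{Sufficiency.} The shared randomness consists of an index $m$, drawn with probability $\omega_m$, and a uniformly random sign $s$. Bob decodes the two messages as the outcome pairs $(k,s)$ and $(l,-s)$. On the outcomes of $E$, this is the distribution used by Frenkel and Weiner~\cite{FW}.

As Alice varies her encoding, the vector $(p_1,p_2,p_3,\langle b\rangle)$ ranges over a compact convex set $Z$. We must show that $Z$ contains the vector of every qubit state. The maximum of $2\sum_k\varphi_kp_k+\gamma\langle b\rangle$ is $\sum_k\tau_k\varphi_k+h$ over $Z$, and $\sum_k\tau_k\varphi_k+\nu$ over qubit states, where
\begin{equation}
h(\varphi,\gamma)=\sum_m\omega_m\max\{|\varphi_k-\varphi_l|,|\gamma|\},\qquad
\nu(\varphi,\gamma)=\sqrt{\Big\|\sum_k\varphi_k\tau_k\vec n_k\Big\|^2+\gamma^2\eta^2}\,.
\end{equation}
By the separating hyperplane theorem, it suffices to prove $\nu\leq h$.

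Both functions are even and invariant under a common shift of the $\varphi_k$. We can thus regard them as functions on a three-dimensional space. The six planes $\varphi_k-\varphi_l=\pm\gamma$ divide this space into pointed polyhedral cones, on each of which $h$ is linear. Since $\nu$ is convex and positively homogeneous, it is enough to check the extreme rays of these cones. Each such ray lies on two of the planes. Up to shifts, scaling and the sign of $\gamma$, the possibilities are:
\begin{center}
\begin{tabular}{c@{\qquad}c@{\qquad}c}
\hline
$(\varphi_m,\varphi_k,\varphi_l;\gamma)$ & $h$ & $\nu^2$\\
\hline
$(1,0,0;0)$ & $\tau_m$ & $\tau_m^2$\\
$(0,1,1;1)$ & $1$ & $\tau_m^2+\eta^2$\\
$(0,1,-1;1)$ & $2-\tau_m$ & $(2-\tau_m)^2-4\omega_k\omega_l+\eta^2$\\
\hline
\end{tabular}
\end{center}
The last row uses Eq.~\eqref{eq:par}. Hence $\nu\leq h$ holds whenever $\eta^2\leq\omega_m(2-\omega_m)$ and $\eta^2\leq4\omega_k\omega_l$ for all $m$. These conditions are equivalent to the one in Eq.~\eqref{eq:tPM}. \qed

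\section{Proof of Theorem~\ref{thm:d}}\label{app:d}

\emph{(a)} Choose $\omega_1=\omega_2=\eta^2=15/112$. The pair $\{E,F\}$ is Bell-JM by Theorem~\ref{thm:exact}, and Eq.~\eqref{eq:WQ} gives
\begin{equation}
\frac W4=\frac{15}{56}+\frac74=2+\frac1{56}.
\end{equation}
Write $d=2r+r_0$ with $r_0\in\{0,1\}$. Split $\mathbb C^d$ into $r$ qubit blocks and, if $r_0=1$, one further level. Bob's two measurements first determine the block $j$. They then measure $E$ or $F$ in it, and output $j$ together with the result. On the further level, both output a separate symbol.

For any shared state, the Bell correlations are a mixture over $j$ of correlations obtained with $\{E,F\}$ or with constant outputs. All of these are local, so the new pair is Bell-JM.

Now suppose it is $\PM_D$-JM. Use the five preparations of Appendix~\ref{app:exact} in each block, and prepare the further level if there is one. The scenario is finite, so the model is a finite mixture of deterministic strategies $\lambda$ with positive weights. Both settings report the block of each preparation with certainty. Therefore, in every $\lambda$, preparations from different blocks use different messages, and the further level needs a message of its own.

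Let $n_j(\lambda)$ be the number of messages used by block $j$. Then $\sum_jn_j(\lambda)\leq D-r_0$. Applying Lemma~\ref{lem:W} in each block and averaging over $\lambda$ gives
\begin{equation}
r\Big(2+\frac1{56}\Big)\leq\sum_j\mathbb E_\lambda\,n_j(\lambda)\leq D-r_0 .
\end{equation}
That is, $D\geq d+r/56$.

\emph{(b)} The case $d=2$ is in Corollary~\ref{cor:qubit}. For $d\geq3$, take the dichotomic observables
\begin{equation}
B_1=\tfrac45\sigma_x\oplus\id_{d-2},\qquad B_2=\tfrac45\sigma_z\oplus\id_{d-2}.
\end{equation}
With Alice's observables $\frac{1}{\sqrt2}(\sigma_x\pm\sigma_z)\oplus\id_{d-2}$, the CHSH value on $\phi^+_d$ is $2+(16\sqrt2/5-4)/d>2$.

The possible pairs $(\langle B_1\rangle,\langle B_2\rangle)$ form the convex hull of the point $(1,1)$ and the disc of radius $4/5$ about the origin. Let the shared randomness discard one corner of the square $[-1,1]^2$, chosen uniformly among the three corners other than $(1,1)$. Bob decodes three messages as the remaining corners.

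The set of achievable pairs is convex and contains $(1,1)$. Consider a direction $c\in\mathbb R^2$ whose coordinates have moduli $u\geq w$. A corner of value $u+w$ is available with probability at least $2/3$, and one of value at least $u-w$ always is. The support function is therefore at least $u+w/3$, and
\begin{equation}
(u+w/3)^2\geq u^2+\tfrac79w^2\geq\tfrac79\|c\|^2\geq\big(\tfrac45\big)^2\|c\|^2 .
\end{equation}
The achievable set thus contains the disc as well. The pair is $\PM_3$-JM, and hence $\PM_d$-JM. \qed

\begin{thebibliography}{99}
\bibitem{review} O.~G\"uhne, E.~Haapasalo, T.~Kraft, J.-P.~Pellonp\"a\"a, and R.~Uola, Rev. Mod. Phys. \textbf{95}, 011003 (2023).
\bibitem{wolf} M.~M.~Wolf, D.~Perez-Garcia, and C.~Fernandez, Phys. Rev. Lett. \textbf{103}, 230402 (2009).
\bibitem{FW} P.~E.~Frenkel and M.~Weiner, Commun. Math. Phys. \textbf{340}, 563 (2015).
\bibitem{saha} D.~Saha, D.~Das, A.~K.~Das, B.~Bhattacharya, and A.~S.~Majumdar, Phys. Rev. A \textbf{107}, 062210 (2023).
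\bibitem{hirsch} F.~Hirsch, M.~T.~Quintino, and N.~Brunner, Phys. Rev. A \textbf{97}, 012129 (2018).
\bibitem{bene} E.~Bene and T.~V\'ertesi, New J. Phys. \textbf{20}, 013021 (2018).
\bibitem{degois} C.~de Gois \emph{et al.}, PRX Quantum \textbf{2}, 030311 (2021).
\bibitem{divianszky} P.~Divi\'anszky, I.~M\'arton, E.~Bene, and T.~V\'ertesi, Sci. Rep. \textbf{13}, 13200 (2023).
\bibitem{EPQU} S.~Egelhaaf, J.~Pauwels, M.~T.~Quintino, and R.~Uola, \emph{Certifying measurement incompatibility in prepare-and-measure and Bell scenarios}, J. Phys. A \textbf{58}, 095304 (2025), arXiv:2407.06787.
\bibitem{SR} A.~Steffinlongo and M.~J.~Renner, \emph{An alternative approach to nonlocality: The one-sided Bell polytope}, arXiv:2612.17107.
\bibitem{zhang} Y.~Zhang, A.~Zang, X.~Bai, and Y.~Chen, \emph{Exact locality bound for two-qubit Werner states}, arXiv:2612.41286.
\bibitem{infinite} C.~de Gois, T.~S.~R.~Santos, and C.~Vieira, \emph{Quantum communication and Bell nonlocality require infinite classical communication to simulate}, arXiv:2609.04182.
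\bibitem{shaya} O.~Shaya, \emph{Certifying measurement incompatibility under bounded classical communication}, arXiv:2610.06722.
\bibitem{CG} D.~Collins and N.~Gisin, J. Phys. A \textbf{37}, 1775 (2004).
\bibitem{eberhard} P.~H.~Eberhard, Phys. Rev. A \textbf{47}, R747 (1993).
\bibitem{RSP} C.~H.~Bennett, D.~P.~DiVincenzo, P.~W.~Shor, J.~A.~Smolin, B.~M.~Terhal, and W.~K.~Wootters, Phys. Rev. Lett. \textbf{87}, 077902 (2001).
\bibitem{FF} L.~R.~Ford and D.~R.~Fulkerson, Can. J. Math. \textbf{8}, 399 (1956).
\end{thebibliography}
\end{document}
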